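\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\GR}{\mathcal G}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\lgg}{\mathfrak g}
\newcommand{\CIc}{\mathcal C^\infty_c}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ess}{\sigma_{ess}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[Essential spectra on open manifolds]{Essential spectra of geometric operators on open manifolds: Half-lines and gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lauter and Nistor proved that the essential spectrum of the Hodge-Laplacian on a manifold with multi-cylindrical ends is a half-line. We study this property for all open manifolds that are modeled by a Hausdorff differentiable groupoid over a compact manifold with corners. We prove it in every degree, and for every compatible metric, when the volume growth is uniformly subexponential. For functions and amenable groupoids, we prove it when the boundary orbits are locally closed or one-dimensional, and hence always in dimension at most three. In every dimension $n\ge4$ we construct amenable examples whose Laplacian on functions has arbitrarily many gaps in its essential spectrum.
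\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M_0$ be the interior of a compact manifold with corners $M$. In \cite{LN}, Lauter and Nistor study the complete metrics on $M_0$ that come from a differentiable groupoid $\GR$ with units $M$. Their main application \cite[Theorem 11]{LN} answers a question of Melrose \cite{Melrose}: for the groupoids $\GR(M,c)$ of the $b$- and $c_n$-calculi, the Hodge-Laplacian on $p$-forms satisfies
\begin{equation}\label{eq.half}
 \ess(\Delta_p)=[m_p,\infty),\qquad m_p=\inf_{x\in\pa M}\inf\sigma(\Delta_{p,x}).
\end{equation}
Here $\Delta_{p,x}$ is the Hodge-Laplacian of the fiber $\GR_x$. Their proof splits off a factor $\RR$ from these fibers. We ask for which Hausdorff groupoids \eqref{eq.half} remains true, and we obtain the following answers.

\smallskip
(i) If $M_0$ has uniformly subexponential volume growth, then \eqref{eq.half} holds for all $p$ and all compatible metrics. It holds in fact for every self-adjoint elliptic operator of positive order in the calculus that is bounded below (Theorem \ref{thm.growth}).

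(ii) If $\GR$ is amenable over $\pa M$ and each boundary orbit is locally closed or one-dimensional, then \eqref{eq.half} holds for $p=0$, whatever the growth. The condition on the orbits is automatic if $\dim M\le3$ (Theorem \ref{thm.functions}).

(iii) In every dimension $n\ge4$ there are amenable examples, with smooth boundary, for which $\ess(\Delta_0)$ has as many gaps as we wish (Theorem \ref{thm.gaps}).
\smallskip

Thus the natural generalization of \cite[Theorem 11]{LN}, that $\ess(\Delta_0)$ is a half-line for every amenable $\GR$, is true precisely in dimensions $n\le3$. The hyperbolic plane shows that (i) needs a growth hypothesis and that (ii) does not extend to forms. We do not know whether the Hausdorff assumption can be removed, nor whether connectedness in (ii) survives without amenability. The formula for $m_0$ does not (Example \ref{ex.ghost}).

The manifolds considered here have a Lie structure at infinity in the sense of \cite{ALN}. The Fredholm criteria of \cite{LN} were developed further by Carvalho, Nistor, and Qiao \cite{CNQ}. They express the essential spectrum through the operators on the fibers $\GR_x$, but do not determine its shape. To our knowledge, the shape was known only for particular geometries, such as conformally compact manifolds \cite{Mazzeo} and manifolds whose curvature tends to zero at infinity (Charalambous and Lu \cite{CL}). For corners of codimension two, finer spectral information is given in \cite{Cano}. On the other hand, periodic metrics can have many gaps \cite{ST}, so bounded geometry and slow growth alone do not imply (i). Nor are periodic examples a source for (iii), since in our setting every limit at infinity has a non-compact connected group of isometries. Gaps correspond to projections in a $C^*$-algebra; for group $C^*$-algebras, the existence of projections is studied in \cite{BB,DP}.

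The paper is organized as follows. Section \ref{Sec.iso} shows that the isotropy groups at the boundary contain no circles, and draws uniform estimates from this. Section \ref{Sec.SPI} proves (i) by showing that a gap forces Killing fields to grow exponentially. One step there is the operator norm localization argument of \cite{CTWY,SW}. Section \ref{Sec.SPII} proves (ii), using the Higson--Kasparov theorem. Section \ref{Sec.ExI} treats the standard calculi. Section \ref{Sec.ExII} proves (iii). There we build a projection from a dilation, in the spirit of the scaling elements of Blackadar and Cuntz \cite{BC}, and realize it by the method of graph-like manifolds \cite{Post}.

\section{Groupoids and their isotropy groups\label{Sec.iso}}

We use the terminology of \cite{LN}. In particular, $d$ and $r$ are the domain and range maps, $\GR_x=d^{-1}(x)$, and $\varrho:A\to TM$ is the anchor of the Lie algebroid of $\GR$.

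\medskip
{\bf Assumptions.} {\em $M$ is a compact, connected manifold with corners of dimension $n$, with interior $M_0$ and $\pa M\ne\emptyset$. The differentiable groupoid $\GR$ has units $M$, is Hausdorff, second countable, and $d$-connected, and $\GR_{M_0}=M_0\times M_0$. An arbitrary metric on $A$ is fixed.}
\medskip

The metric makes $M_0$ and the fibers $\GR_x$ complete Riemannian manifolds. Since right translations are isometries and $M$ is compact, they have uniformly bounded geometry. Let $\ell(\gamma)$ be the distance in $\GR_{d(\gamma)}$ from the unit to $\gamma$, so that $\dist(y,z)=\ell(zy^{-1})$. The sets $\{\ell\le R\}$ are compact, being images of disc bundles under the Riemannian exponential map. The sets $\{\ell<R\}$ are open, because paths can be moved to nearby fibers. Hence $\ell$ is continuous and proper.

We say that $\GR_{\pa M}$ is {\em amenable} if, for all $R,\varepsilon>0$, there is $0\le\zeta\in\mathcal C_c(\GR_{\pa M})$ with
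\begin{equation}\label{eq.amen}
 \int_{\GR_x}\zeta=1\quad(x\in\pa M),\qquad
 \int_{\GR_{d(\gamma)}}|\zeta(\beta\gamma^{-1})-\zeta(\beta)|\,d\beta\le\varepsilon\quad(\ell(\gamma)\le R).
\end{equation}
This is topological amenability \cite{AR}. It passes to closed invariant subsets and to isotropy groups, and it implies that the full and reduced $C^*$-algebras agree. We shall use the following known facts; see \cite[Sections 4, 7, 9]{LN}, \cite[Section 4]{CNQ}, and \cite{Vassout}.

\begin{proposition}\label{prop.known}
Let $\GR_{\pa M}$ be amenable, let $F\to M$ be a Hermitian bundle, and let $D\in\Psi^m(\GR;F)$, $m>0$, be elliptic and formally self-adjoint. Then $D$ is essentially self-adjoint on $M_0$, and $\varphi(D)\in C^*(\GR;F)$ for $\varphi\in\mathcal C_0(\RR)$. The vector representation embeds $C^*(\GR_{\pa M};F)$ into the Calkin algebra. Consequently, $\ess(D)$ is the closure of $\bigcup_{x\in\pa M}\sigma(D_x)$, and every non-empty compact, relatively open subset of $\ess(D)$ gives a non-zero projection in $C^*(\GR_{\pa M};F)$.
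\end{proposition}

Let $G_x$ be the isotropy group at $x\in\pa M$ and $G_x^0$ its identity component. The Lie algebra $\lgg_x=\ker\varrho_x$ is non-zero, because $\varrho$ is tangent to the boundary.

\begin{lemma}\label{lemma.inv}
An arrow $\gamma$ with $\gamma=\gamma^{-1}$ is a unit. Hence $G_x^0$ has no non-trivial compact subgroup. If $G_x$ is amenable, then $G_x^0$ is solvable and simply connected.
\end{lemma}

\begin{proof}
The inversion $\iota$ is an involution of the manifold with corners $\GR$ that fixes $\gamma$. Let $W$ be a vector field near $\gamma$ that points strictly inward along the boundary. Then $W+\iota_*W$ has the same property and is $\iota$-invariant. For small positive times, its integral curve from $\gamma$ therefore consists of interior fixed points of $\iota$. The interior of $\GR$ is $M_0\times M_0$, where the only fixed points are units. As $\GR$ is Hausdorff, the units form a closed set, so $\gamma$ is a unit.

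A maximal compact subgroup of $G_x^0$ is connected and has no element of order two, so it is trivial. Thus $G_x^0$ is contractible. In the amenable case a Levi subgroup is compact, and hence trivial.
\end{proof}

\begin{lemma}\label{lemma.sep}
There is $\delta>0$ such that $\ell(\exp Y)\ge\delta$ for all $x\in\pa M$ and all $Y\in\lgg_x$ with $|Y|\ge1$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many relatively compact pieces of domains of orthonormal frames $X_1,\dots,X_n$ of $A$. Put $X_a=\sum a_iX_i$. Let $e_x(a)\in\GR_x$ be the time-one point of the flow line from $x$ of the right invariant field defined by $X_a$. For small $\varepsilon_0<1$ there is $\delta>0$ such that, for all $x$, the map $e_x$ is injective on $\{|a|<2\varepsilon_0\}$ and $e_x(\{|a|<\varepsilon_0\})$ contains $\GR_x\cap\{\ell<\delta\}$. If $X_a(x)\in\lgg_x$, then $e_x(a)=\exp X_a(x)$.

Suppose that $|a|<\varepsilon_0$ and $e_x(a)\in G_x$. Then the integral curve $c$ of $\varrho(X_a)$ through $x$ has period one. We use the period bounding argument of \cite{Yorke}. In a chart, $\varrho(X_a)$ has Lipschitz constant at most $C\varepsilon_0$, and $\dot c$ has mean zero. So $\sup|\dot c|\le C\varepsilon_0\sup|\dot c|$. For small $\varepsilon_0$ this gives $\dot c=0$, that is, $X_a(x)\in\lgg_x$.

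Thus, if $\ell(\exp Y)<\delta$, then $\exp Y=\exp W$ with $W\in\lgg_x$ and $|W|<\varepsilon_0$. The curve $W_t=\Ad(\exp tY)W$ satisfies $\exp W_t=\exp W$. It is therefore constant, by the injectivity of $e_x$. Hence $[Y,W]=0$ and $\exp(Y-W)=1$. Since $G_x^0$ contains no circle, $Y=W$, and so $|Y|<1$.
\end{proof}

Let $N(R)$ be the largest cardinality of a $\delta$-separated subset of a closed ball of radius $R$ in a fiber of $d$. Fix $x\in\pa M$ and $0\ne Z\in\lgg_x$, and write
$$
 g^\tau y:=y\exp(\tau Z),\qquad \kappa(y):=|\Ad_yZ|,\qquad y\in\GR_x.
$$
Then $g^\tau$ is an isometric flow on $\GR_x$, and $\kappa$ is the length of its Killing field.

\begin{lemma}\label{lemma.return}
For $y,z\in\GR_x$, the set $\{\tau:\dist(z,g^\tau y)\le R\}$ is covered by $N(R)$ intervals of length $2/\kappa(y)$. The flow is free and proper, and
\begin{equation}\label{eq.dist}
 \kappa(y)\le2N\big(\dist(y,z)+1\big)\,\kappa(z).
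\end{equation}
\end{lemma}

\begin{proof}
We have $\dist(y,g^\tau y)=\ell(\exp(\tau\Ad_yZ))$. By Lemma \ref{lemma.sep}, times that are $1/\kappa(y)$-separated give $\delta$-separated points $g^\tau y$. Taking a maximal separated set of times proves the first statement, which implies the second. Finally, $\dist(z,g^\tau y)\le\dist(y,z)+1$ for $0\le\tau\le1/\kappa(z)$. Comparing lengths gives \eqref{eq.dist}.
\end{proof}

\section{Spectral properties I: Operators on vector bundles\label{Sec.SPI}}

The following theorem is the general form of our first result.

\begin{theorem}\label{thm.proj}
Suppose that $\GR_{\pa M}$ is amenable, and that each $\lgg_x$, $x\in\pa M$, contains some $Z\ne0$ such that, for every $\varepsilon>0$,
\begin{equation}\label{eq.K}
 |\Ad_\gamma Z|\le C_\varepsilon e^{\varepsilon\ell(\gamma)},\qquad\gamma\in\GR_x.
\end{equation}
Then $C^*(\GR_{\pa M};F)$ contains no non-zero projection. If $D$ is as in Proposition \ref{prop.known}, then $\RR\smallsetminus\ess(D)$ is an interval, possibly empty. If $D$ is also bounded below, then
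$$
 \ess(D)=\Big[\inf_{x\in\pa M}\inf\sigma(D_x),\ \infty\Big).
$$
\end{theorem}

By Proposition \ref{prop.known}, only the first statement needs proof. We set up some notation and then divide the argument into three lemmata.

Let $p\ne0$ be a projection. Choose $x\in\pa M$ such that $\pi_x(p)\neq0$, where $\pi_x$ is the regular representation on $X:=\GR_x$. Choose $Z$ as in \eqref{eq.K}, and put $\eta=1/100$. There is a self-adjoint $k\in\Psi^{-\infty}(\GR;F)$ such that $T=\pi_x(k)$ satisfies $\|T-\pi_x(p)\|\le\eta$. The kernel $T(y,z)=k(yz^{-1})$ is invariant under the flow. It is bounded, has bounded gradient, and vanishes for $\dist(y,z)>R$, for some $R$. Gradients refer to a connection on $r^*F$ pulled back from $M$.

Let $\nu$ be the measure on $Q=X/\RR$ such that $\int_Xf=\int_Q\int_\RR f(g^\tau y)\,d\tau\,d\nu$. For $t\in\RR$, let $H_t$ be the Hilbert space of sections $u$ of $r^*F$ with
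$$
 u(g^\tau y)=e^{it\tau}u(y),\qquad\|u\|^2=\int_Q|u|^2\,d\nu<\infty.
$$
A flow invariant kernel $S$ defines an integral operator $S_t$ on $H_t$. Schur's test gives
$$
 \|S_t\|\le\|S\|_1:=\max\Big\{\sup_y\int|S(y,z)|\,dz,\ \sup_z\int|S(y,z)|\,dy\Big\}.
$$
A trivialization $X\cong\RR\times Q$ identifies all the $H_t$. The family $T_t$ is then strongly continuous, and the Fourier transform shows that $T$ is its direct integral. Hence
\begin{equation}\label{eq.spec}
 \sigma(T_t)\subset[-\eta,\eta]\cup[1-\eta,1+\eta]
\end{equation}
for almost all $t$, and so for all $t$ by strong continuity. Also, $\sigma(T_t)$ meets the second interval for some $t=t_0\neq0$. Replacing $Z$ by $-Z$ if necessary, we assume $t_0>0$.

Choose $\zeta$ as in \eqref{eq.amen}, with $\varepsilon=\eta/\|T\|_1$, and choose $R_1$ such that $\zeta$ is supported in $\{\ell<R_1\}$. Let $L=2R_1+R$, and define
\begin{gather*}
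 \Omega(y)=\{z\in X:\dist(z,g^\tau y)<R_1\text{ for some }\tau\},\\
 \lambda(y,t)=\sup\{(T_tu,u):u\in H_t,\ \|u\|=1,\ u=0\text{ outside }\Omega(y)\}.
\end{gather*}

\begin{lemma}\label{lemma.loc}
There is $y_0$ with $\lambda(y_0,t_0)\ge0.9$. If $\lambda(y,t)>1/2$, then there is $y'$ with $\dist(y,y')\le L$ and $\lambda(y',t)\ge0.9$.
\end{lemma}

\begin{proof}
For $b\in Q$, represented by a point of $X$, let
$$
 \phi_b(y)=\Big(\int_\RR\zeta\big((g^\tau b)y^{-1}\big)\,d\tau\Big)^{1/2}.
$$
This function is flow invariant and vanishes outside $\Omega(b)$. By \eqref{eq.amen}, we have $\int\phi_b(y)^2d\nu(b)=1$ and
$$
 \int(\phi_b(y)-\phi_b(z))^2\,d\nu(b)\le\int|\phi_b(y)^2-\phi_b(z)^2|\,d\nu(b)\le\varepsilon
 \quad\text{if }\dist(y,z)\le R.
$$
So $\int\phi_bT\phi_b\,d\nu(b)$ differs from $T$ by at most $\eta$ in the norm $\|\cdot\|_1$. For $0\ne v\in H_t$ we get
$$
 \int(T_t\phi_bv,\phi_bv)\,d\nu(b)\ge(T_tv,v)-\eta\|v\|^2,\qquad\int\|\phi_bv\|^2d\nu(b)=\|v\|^2.
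$$
Hence there is $b$ with $\phi_bv\ne0$ and $\lambda(b,t)\ge(T_tv,v)/\|v\|^2-\eta$. This proves the first statement.

For the second, take a unit vector $u$ that vanishes outside $\Omega(y)$ and has $(T_tu,u)>1/2$. Write $u=u_0+u_1$ according to \eqref{eq.spec}. Then $\|u_1\|^2\ge0.49$, so $\|T_tu_1\|^2\ge0.4$, while $\|T_tu_0\|^2\le10^{-4}$. Thus $v=T_tu$ satisfies $(T_tv,v)\ge0.98\|v\|^2$. Choose $b$ as above. As $v$ vanishes at distance more than $R_1+R$ from the orbit of $y$, the orbit $b$ contains a point $y'$ with $\dist(y,y')\le L$.
\end{proof}

\begin{lemma}\label{lemma.energy}
There is $C>0$ such that $\lambda(y,t)\ge0.9$ implies $|t|\le C\kappa(y)$.
\end{lemma}

\begin{proof}
Let $u\in H_t$ be a unit vector that vanishes outside $\Omega(y)$. The derivative of $T_tu$ along the flow is $itT_tu$. Differentiating the kernel instead, we obtain
$$
 |t|\,|(T_tu,u)|\le\|\nabla T\|_1\sup_{\Omega(y)}\kappa\le2N(R_1+1)\,\|\nabla T\|_1\,\kappa(y),
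$$
by \eqref{eq.dist} and the flow invariance of $\kappa$.
\end{proof}

The next step raises the frequency $t$. The flow may return near $y$ after arbitrarily long times, so the increment cannot be prescribed. However, the number of returns is bounded.

\begin{lemma}\label{lemma.boost}
There is $\theta_0>0$ such that, for each $y$, some $\theta\ge\theta_0\kappa(y)$ satisfies $\lambda(y,t+\theta)\ge\lambda(y,t)-1/4$ for all $t$.
\end{lemma}

\begin{proof}
Put $\kappa=\kappa(y)$ and $N=N(L)$. By Lemma \ref{lemma.return}, the set $\mathcal T=\{\tau:\dist(y,g^\tau y)\le L\}$ is covered by intervals $[\tau_i-1/\kappa,\tau_i+1/\kappa]$, $i=1,\dots,N$. Fix an integer $q\ge4(2\pi+1)\|T\|_1$, and let $\theta_0=q^{-N-1}$. By Dirichlet's theorem, there is an integer $1\le j\le q^N$ such that every $j\theta_0\kappa\tau_i$ is within $2\pi/q$ of $2\pi\ZZ$. For $\theta=j\theta_0\kappa$ we have $\theta/\kappa\le1/q$, and therefore
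$$
 |e^{i\theta\tau}-1|\le(2\pi+1)/q\le1/(4\|T\|_1),\qquad\tau\in\mathcal T.
$$

Choose a Borel function $s$ on $\Omega(y)$ with $s(g^\tau z)=s(z)+\tau$ and $\dist(z,g^{s(z)}y)<R_1$. Multiplication by $e^{i\theta s}$ maps the elements of $H_t$ that vanish outside $\Omega(y)$ isometrically into $H_{t+\theta}$. It changes the quadratic form of $T$ by that of the invariant kernel
$$
 S(z,z')=\big(e^{i\theta(s(z')-s(z))}-1\big)T(z,z'),\qquad z,z'\in\Omega(y).
$$
If $T(z,z')\ne0$, then $s(z')-s(z)\in\mathcal T$. Hence $\|S\|_1\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.proj}]
Suppose that $\lambda(y_j,t_j)\ge0.9$ and $t_j>0$. This holds for $j=0$. Lemmata \ref{lemma.energy} and \ref{lemma.boost} give
$$
 t_{j+1}\ge t_j+\theta_0\kappa(y_j)\ge(1+\theta_0/C)\,t_j
$$
with $\lambda(y_j,t_{j+1})>1/2$. Lemma \ref{lemma.loc} then gives $y_{j+1}$ with $\dist(y_j,y_{j+1})\le L$ and $\lambda(y_{j+1},t_{j+1})\ge0.9$. By induction,
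$$
 \ell(y_j)\le\ell(y_0)+jL,\qquad\kappa(y_j)\ge C^{-1}t_0(1+\theta_0/C)^j.
$$
This contradicts \eqref{eq.K}.
\end{proof}

Both hypotheses of Theorem \ref{thm.proj} follow from a condition on $M_0$ alone.

\begin{theorem}\label{thm.growth}
Suppose that for each $\varepsilon>0$ there is $C_\varepsilon$ with $\vol B(y,R)\le C_\varepsilon e^{\varepsilon R}$ for all $y\in M_0$ and $R>0$. Then all the conclusions of Theorem \ref{thm.proj} hold. In particular, \eqref{eq.half} holds for every $p$, and $\sigma(\Delta_0)=\ess(\Delta_0)=[0,\infty)$.
\end{theorem}

\begin{proof}
Let $0\le f\le1$ be continuous with compact support in $\{\ell<R\}$. The function $x\mapsto\int_{\GR_x}f$ is continuous. It is at most $C_\varepsilon e^{\varepsilon R}$ on $M_0$, and hence on $M$. So the volume bound holds for all balls in all fibers. By bounded geometry, $N(R)$ grows subexponentially, and \eqref{eq.dist} gives \eqref{eq.K} for every $Z$.

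Next, let $\zeta_\varepsilon(\beta)=e^{-\varepsilon\ell(\beta)}/\int_{\GR_{d(\beta)}}e^{-\varepsilon\ell}$. The integrals converge uniformly, so $\zeta_\varepsilon$ is continuous. Since $|\ell(\beta\gamma^{-1})-\ell(\beta)|\le\ell(\gamma)$, the ratio $\zeta_\varepsilon(\beta\gamma^{-1})/\zeta_\varepsilon(\beta)$ lies between $e^{-2\varepsilon\ell(\gamma)}$ and $e^{2\varepsilon\ell(\gamma)}$. Truncating and normalizing $\zeta_\varepsilon$ gives \eqref{eq.amen}. Finally, the test functions $e^{-\varepsilon\ell}$ on $\GR_x$ show that $m_0=0$.
\end{proof}

\section{Spectral properties II: The Laplacian on functions\label{Sec.SPII}}

We now allow exponential growth, and we write $\Delta=\Delta_0$. The orbits of $\GR$ are connected, immersed submanifolds of the open faces of $M$.

\begin{theorem}\label{thm.functions}
Suppose that $\GR_{\pa M}$ is amenable and that each orbit in $\pa M$ is locally closed or one-dimensional. Then $\ess(\Delta)=[m_0,\infty)$. The condition on the orbits always holds if $n\le3$.
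\end{theorem}

The two kinds of orbits are handled by separate lemmata.

\begin{lemma}\label{lemma.line}
If the orbit of $x\in\pa M$ is a line and $G_x$ is amenable, then $\sigma(\Delta_x)$ is a half-line.
\end{lemma}

\begin{proof}
The fiber $\GR_x$ is a connected principal bundle over a line, so $G=G_x$ is connected. By Lemma \ref{lemma.inv}, there is a non-zero homomorphism $\alpha:G\to\RR$; we denote its differential by the same letter. Using a unit speed curve orthogonal to the $G$-orbits, we write $\GR_x=\RR\times G$. The metric becomes $ds^2+h_s$, with $h_s$ right invariant. The volume is $j(s)\,ds\,dg$, with $dg$ a right Haar measure.

A right invariant field $Y$ has constant divergence $2\beta(Y)$, and $\hat Y=Y+\beta(Y)$ is the skew-adjoint generator of left translations. We have $Y^*Y=-\hat Y^2+\beta(Y)^2$. If $Y_i(s)$ is an orthonormal basis for $h_s$, then
$$
 \Delta_x=L_0-\sum_i\hat Y_i(s)^2,\qquad L_0=-j^{-1}\pa_sj\pa_s+|\beta|^2_{h_s}.
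$$
In particular, $\Delta_x\ge\inf\sigma(L_0)$. Put $W(s)=|\alpha|_{h_s}^2>0$ and $L_a=L_0+aW$, $a\ge0$. These operators have smooth non-negative potentials, so they are essentially self-adjoint on $\CIc(\RR)\subset L^2(\RR,j\,ds)$.

Let $E\notin\sigma(\Delta_x)$ be real. We must show that $\Delta_x\ge E$. By amenability, there are unit vectors $\psi_k\in\CIc(G)$ with $\hat Y\psi_k\to0$ and $\hat Y\hat Y'\psi_k\to0$ for all $Y,Y'$. (Take almost invariant vectors and convolve with a test function.) For $u\in\CIc(\RR)$, we obtain
$$
 \|(\Delta_x-E)(u\otimes e^{it\alpha}\psi_k)\|\longrightarrow\|(L_{t^2}-E)u\|.
$$
Hence the resolvents $R_a=(L_a-E)^{-1}$ exist and are uniformly bounded for $a\ge0$.

For $a>0$, the form domain of $L_a$ is independent of $a$, and $W^{1/2}R_a$ is bounded. The resolvent identity gives $\pa_aR_a=-(W^{1/2}R_a)^*W^{1/2}R_a\le0$. As $a\to\infty$, we have $0\le(L_a+1)^{-1}\le(aW+1)^{-1}\to0$ strongly. So
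$$
 R_a=\big(1+(E+1)R_a\big)(L_a+1)^{-1}\to0
$$
strongly. Thus $R_a\ge0$, that is, $L_a\ge E$, for all $a>0$. Letting $a\to0$ on test functions, we get $L_0\ge E$.
\end{proof}

For the next lemma we need the following consequence of the Higson--Kasparov theorem \cite{HK} and the going-down principle \cite{CEO,MN}. {\em Let a countable amenable group $\Gamma$ act on a separable $C^*$-algebra $\mathfrak B$. If $K_*(\mathfrak B\rtimes H)=0$ for all finite subgroups $H$, then $K_*(\mathfrak B\rtimes\Gamma)=0$.} By the stabilization theorem of \cite{PR}, this also holds for actions twisted by a cocycle.

\begin{lemma}\label{lemma.K}
Let $G$ be a second countable, amenable Lie group whose identity component $G^0$ is non-trivial, solvable, and simply connected. Then the trivial representation of $G$ annihilates every projection $p\in C^*(G)\otimes\mathcal K$.
\end{lemma}

\begin{proof}
Dividing by $[G^0,G^0]$, we may assume that $G^0$ is a vector group $V\ne0$. Let $\Gamma=G/V$. Then $C^*(G)=\mathcal C_0(V^*)\rtimes_\omega\Gamma$, where $\omega(\gamma,\gamma')(\xi)=e^{i\xi(c(\gamma,\gamma'))}$ and $c$ is a cocycle of the extension. Evaluation at $\xi=0$ maps $p$ to a projection $p_0\in C^*(\Gamma)\otimes\mathcal K$. It suffices to prove that $p_0=0$.

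Let $S$ be the sphere of rays in $V^*$, and let $\widehat V\to S$ be the tautological bundle of closed half-lines. The map $\widehat V\to V^*$ is proper and equivariant. Restriction to the zero section $S\subset\widehat V$ then gives morphisms
$$
 C^*(G)\longrightarrow\mathcal C_0(\widehat V)\rtimes_\omega\Gamma\longrightarrow\mathcal C(S)\rtimes\Gamma,
$$
and their composition sends $p$ to the image of $p_0$. A finite subgroup $H\subset\Gamma$ preserves a norm on $V^*$, and $H^2(H,V)=0$. Therefore
$$
 \mathcal C_0(\widehat V)\rtimes_\omega H\cong\mathcal C_0([0,\infty))\otimes(\mathcal C(S)\rtimes H),
$$
which is contractible. By the result just quoted, $K_0(\mathcal C_0(\widehat V)\rtimes_\omega\Gamma)=0$. So $p_0$ has class zero in $K_0(\mathcal C(S)\rtimes\Gamma)$.

Since $\Gamma$ is amenable, it preserves a probability measure on $S$. The resulting trace on $\mathcal C(S)\rtimes\Gamma$ extends the canonical trace of $C^*(\Gamma)=C^*_r(\Gamma)$, which is faithful. This trace vanishes on $p_0$, so $p_0=0$.
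\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.functions}]
Suppose that $E>m_0$ is not in $\ess(\Delta)$. Let $p\in C^*(\GR_{\pa M})$ be the non-zero projection given by $\ess(\Delta)\cap(-\infty,E)$. For a closed invariant set $Y\subset\pa M$, let $p_Y$ be the restriction of $p$ to $Y$. If $Y$ is the intersection of a decreasing family $(Y_i)$, then the ideal $C^*(\GR_{\pa M\smallsetminus Y})$ is the closure of the union of the ideals $C^*(\GR_{\pa M\smallsetminus Y_i})$. Hence $\|p_Y\|=\inf\|p_{Y_i}\|$. Zorn's lemma gives a minimal $Y$ with $p_Y\ne0$.

By amenability, $\pi_x(p)\neq0$ for some $x\in Y$. By minimality, $Y$ is the closure of the orbit $O$ of $x$. Now $\sigma(\Delta_x)$ has points below $E$ and does not contain $E$. So $O$ is not a line, by Lemma \ref{lemma.line}. As circles are compact, $O$ is locally closed. Then $Y\smallsetminus O$ is closed and invariant, and minimality gives
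$$
 p_Y\in C^*(\GR_O)\cong C^*(G_x)\otimes\mathcal K,
$$
where the isomorphism is that of \cite{MRW} for transitive groupoids.

Let $\pi_{\mathbf1}$ be the representation of $C^*(\GR_O)$ induced from the trivial representation of $G_x$, extended to $C^*(\GR_Y)$. The representation $\pi_x$ is induced from the regular one. Taking pointwise norms of vectors shows that
\begin{equation}\label{eq.dom}
 \|\pi_x(f)\|\le\|\pi_{\mathbf1}(f)\|\qquad\text{for }0\le f\in\mathcal C_c(\GR_O).
\end{equation}
The heat kernel of $\GR_x$ is smooth and positive, and it has Gaussian decay \cite{CLY}, while balls grow at most exponentially. Thus, for $\chi\in\mathcal C_c(O)$ with $0\le\chi\le1$, truncation exhibits $\chi e^{-\Delta}\chi$ as a norm limit of functions $f$ as in \eqref{eq.dom}. Letting $\chi$ increase to $1$, we obtain
$$
 \|\pi_{\mathbf1}(e^{-\Delta})\|\ge\|\pi_x(e^{-\Delta})\|>e^{-E}.
$$
But $\|(1-p)e^{-\Delta}\|\le e^{-E}$ in $C^*(\GR_{\pa M})$. Hence $\pi_{\mathbf1}(p)\ne0$, which contradicts Lemmata \ref{lemma.inv} and \ref{lemma.K}.

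If $n\le3$, then a boundary orbit is a point, or is one-dimensional, or is open in a hyperface. This proves the last statement.
\end{proof}

\section{Examples I: Applications\label{Sec.ExI}}

\begin{example}\ {\em Multi-cylindrical ends.}
Let $\GR=\GR(M,c)$ be as in \cite[Section 5]{LN}. Put $\psi_1(x)=\ln x$ and $\psi_l(x)=x+x^{1-l}/(1-l)$ for $l>1$. For each hyperface $H$ with defining function $x_H$, let $t_H=\psi_{c_H}(x_H)$. The differences $t_H\circ r-t_H\circ d$ extend continuously to $\GR$. Together with $r$ and $d$ they separate points, so $\GR$ is Hausdorff. The map $(t_H)_H$ from $M_0$ to a Euclidean space is Lipschitz, and the preimages of unit cubes have bounded volume. So the growth is uniformly polynomial, and Theorem \ref{thm.growth} applies. For metrics of product type along the hyperfaces, $m_p$ is the number computed in \cite[Theorem 11]{LN}, and we recover that theorem. The scattering and fibered cusp structures also have uniformly polynomial growth, and are covered in the same way.
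\end{example}

\begin{example}\ {\em Edge metrics.}
For the edge structure, the boundary orbits are compact and the groupoid is amenable. More generally, the stratified submersion groupoids with amenable isotropy of \cite{CNQ} have locally closed orbits and are amenable. Theorem \ref{thm.functions} applies to all those that satisfy our Assumptions. The hyperbolic plane is one of them, and it has $\ess(\Delta_1)=\{0\}\cup[1/4,\infty)$ \cite{Donnelly}. So Theorem \ref{thm.functions} does not extend to forms, and Theorem \ref{thm.growth} fails for exponential growth.
\end{example}

\section{Examples II: Spectral gaps\label{Sec.ExII}}

The goal of this section is the following theorem.

\begin{theorem}\label{thm.gaps}
For all $n\ge4$ and $k\ge1$ there are a manifold $M$ of dimension $n$ with smooth boundary, a groupoid $\GR$, and a metric as in our Assumptions, such that $\GR_{\pa M}$ is amenable and $\ess(\Delta_0)$ has at least $k$ connected components.
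\end{theorem}

The examples are flat affine bundles. We first construct their groupoids.

\begin{lemma}\label{lemma.flat}
Let $M_0\to B$ be a flat affine bundle with fiber $\RR^l$ over a closed connected manifold. Suppose that no element $\lambda\ne1$ of its linear holonomy group $\Lambda'$ has the eigenvalue $1$. Let $M$ be the fiberwise radial compactification. Then there is a groupoid $\GR$ as in our Assumptions whose Lie algebroid is spanned by the horizontal lifts and the fiberwise constant vertical fields. Its restriction to $\pa M$ is equivalent to the action groupoid of $G=\RR^l\rtimes\Lambda'$ on $S^{l-1}$.
\end{lemma}

\begin{proof}
Give $\Lambda'$ the discrete topology. The group $G$ acts smoothly on the radial compactification $\overline{\RR^l}$, and $M=X\times_G\overline{\RR^l}$ for a connected principal $G$-bundle $X\to B$. The action groupoid $\mathcal H=(X\times X\times\overline{\RR^l})/G$ is Hausdorff and has $d$-fibers $X$. It has the required Lie algebroid and the required restriction to $\pa M$. Over $M_0$ it is transitive with discrete isotropy groups.

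Let $\mathcal N$ be the union of these isotropy groups and of all the units. In a local trivialization, the non-units of $\mathcal N$ are given by $(v,\lambda)\in G$ and $z\in\RR^l$ with $\lambda\ne1$ and $z=(1-\lambda)^{-1}v$. So they do not accumulate over $\pa M$. Thus $\mathcal N$ is a closed normal subgroupoid, and $d:\mathcal N\to M$ is a local diffeomorphism. It acts freely and properly on $\mathcal H$. The quotient $\GR=\mathcal H/\mathcal N$ is therefore Hausdorff and locally diffeomorphic to $\mathcal H$, and it is the pair groupoid over $M_0$.
\end{proof}

Fix a subgroup $\Gamma\subset SL_2(\RR)$ that maps isomorphically onto the fundamental group of a closed oriented hyperbolic surface. For $c>1$, let $\Lambda=c^\ZZ\Gamma\subset GL_2(\RR)$. We only use values of $c$ such that no $c^j$, $j\ne0$, is an eigenvalue of an element of $\Gamma$; this excludes countably many values. Since $\Gamma$ has no parabolic elements, no $\lambda\neq1$ in $\Lambda$ has the eigenvalue $1$.

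For an affine map $g$ of $\RR^2$ with $\det g>0$, let $U_gf=(\det g)^{-1/2}f\circ g^{-1}$ on $L^2(\RR^2)$. We write $a(\xi)$ for the Fourier multiplier with symbol $a$, and $\Pi_\rho$ for the multiplier $1_{|\xi|\le\rho}$. An operator on $L^2(\RR^2)^N$ will be called {\em admissible} if it is a finite sum $\sum_{\lambda\in\Lambda}a_\lambda(\xi)U_\lambda$ with even functions $a_\lambda\in\CIc(\RR^2;M_N(\RR))$.

\begin{lemma}\label{lemma.Psi}
There are $c$, $N$, and a self-adjoint admissible operator $\Psi$ with spectrum within $1/16$ of $\{0,1\}$, such that $\Psi\Pi_\rho=\Pi_\rho$ for small $\rho$ and $\Psi(1-\Pi_\rho)=0$ for large $\rho$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on the projective line of the $\xi$-plane, and put $\mathfrak D=\mathcal C(\RR P^1)\rtimes\Gamma$. This action is amenable and is conjugate to the boundary action of $\Gamma$. The algebra $\mathfrak D$ is simple and purely infinite \cite{AD,LS}. The class $[1]\in K_0(\mathfrak D)$ has finite order, because the surface has non-zero Euler characteristic \cite{EM}. Non-zero projections over a purely infinite simple algebra that have the same $K_0$-class are equivalent \cite{Cuntz}. Hence $1_{N_0}$ and $1_{2N_0}$ are equivalent for some $N_0\ge1$, and so they are homotopic after adding zeros.

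Let $\mathfrak D_\RR\subset\mathfrak D$ be the real subalgebra of elements with real coefficients. We apply the unital real $*$-morphism
$$
 \mathfrak D\to M_2(\mathfrak D_\RR),\qquad a+ib\mapsto\begin{pmatrix}a&-b\\b&a\end{pmatrix}.
$$
With $N=2N_0$, we obtain a path of projections $q(t)$, $0\le t\le1$, which are $l\times l$ matrices over $M_N(\mathfrak D_\RR)$, and
$$
 q(0)=\diag(1,1,0,\dots,0),\qquad q(1)=\diag(1,0,0,\dots,0).
$$
Index these matrices by $0,\dots,l-1$. Extend them to $\ZZ\times\ZZ$ matrices by putting $1$ on the diagonal at the negative indices and $0$ elsewhere. Then $q(1)_{i,j}=q(0)_{i+1,j+1}$. So $b_j(i+t):=q(t)_{i,i-j}$ defines continuous functions $b_j$ on $\RR$, and $b_j=0$ for $|j|\ge l$. On $(-\infty,0]$ we have $b_0=1$ and $b_j=0$ for $j\ne0$. All $b_j$ vanish on $[l,\infty)$. Consider
$$
 \mathfrak C=\big(\mathcal C_0([-\infty,\infty))\otimes M_N(\mathfrak D)\big)\rtimes\ZZ,\qquad UbU^{-1}=b(\,\cdot-1).
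$$
The identities $q(t)=q(t)^*=q(t)^2$ say that $P=\sum_jb_jU^j\in\mathfrak C$ is a projection.

Represent $\mathfrak D$ on $L^2(\RR^2)$ by even multipliers of degree zero and the operators $U_\gamma$. Send $b\in\mathcal C_0([-\infty,\infty))$ to $b(\ln|\xi|/\ln c)$, and send $U$ to $U_{1/c}$. All the relations of $\mathfrak C$ hold exactly, except that $b$ need not commute with $U_\gamma$. However, $\ln|\gamma^T\xi|-\ln|\xi|$ is bounded and $b$ is uniformly continuous, so this commutator tends to zero in norm as $c\to\infty$. A sequence $c\to\infty$ therefore gives a $*$-morphism from $\mathfrak C$ to the algebra of bounded sequences of operators modulo null sequences.

Approximate each $b_j$ uniformly by a finite sum over $\Gamma$ with smooth real coefficients, equal to $b_j$ outside $[-1,l+1]$. The resulting approximation of $P$ is represented by a sequence of admissible operators $\Psi'_c$. If the approximation is close enough and $c$ is large, then $\Psi=(\Psi_c'+\Psi_c'^*)/2$ has $\|\Psi^2-\Psi\|$ as small as we wish. The last two properties hold because the sum is finite and its coefficients have the prescribed values near $\xi=0$ and $\xi=\infty$.
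\end{proof}

We now turn $\Psi$ into a Laplace type operator on a finite graph. The point is that positivity of the kernel can be arranged by a change near $\xi=0$, which does not affect the gaps.

\begin{lemma}\label{lemma.graph}
For each $k$, there are $\eta>0$ and a finite connected graph with vertices $1,\dots,N$, whose edges $e$, from $i(e)$ to $j(e)$, carry weights $c_e>0$ and affine maps $g_e\in\RR^2\rtimes\Lambda$, with the following property. The operator $L$ of the form
$$
 q(f)=\sum_ec_e\|f_{i(e)}-f_{j(e)}\circ g_e^{-1}\|^2+\eta\sum_i\|\nabla f_i\|^2,\qquad f\in H^1(\RR^2)^N,
$$
has $k$ points of essential spectrum, any two of which are separated by a point outside $\sigma(L)$.
\end{lemma}

\begin{proof}
The operator $\Psi$ is the identity inside some annulus of the $\xi$-plane and zero outside it, and these three regions reduce it. Conjugating by dilations, we get $k$ admissible copies of $\Psi$ whose closed annuli are disjoint. Their sum $K_0=\sum_{\lambda\in\Phi}a_\lambda(\xi)U_\lambda$, with $\Phi$ finite, has spectrum within $1/16$ of $\{0,\dots,k\}$. It acts as the scalars $0,\dots,k$ on the complementary regions. In particular, $K_0\Pi_\rho=k\Pi_\rho$ for some $\rho>0$.

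Each $a_\lambda(\xi)$ is convolution with a real Schwartz matrix. Let $\omega=|\check\chi|^2*(1+|v|)^{-3}$, where $0\ne\chi\in\CIc(\RR^2)$ is real and even, with small support. Then $\omega$ is integrable, $\omega\ge C^{-1}(1+|v|)^{-3}$, and $\hat\omega$ has small support. Let $\mathbb J$ be the $N\times N$ matrix of ones, and put
$$
 S_0=C_1\sum_{\lambda\in\Phi}\big(\hat\omega(\xi)U_\lambda+U_\lambda^*\hat\omega(\xi)\big)\otimes\mathbb J.
$$
We take the support of $\chi$ so small that $S_0=\Pi_{\rho/2}S_0\Pi_{\rho/2}$. For large $C_1$, the entries of $K_0+S_0$ are integrals of $U_g$ against non-zero positive finite measures.

Choose next an integrable $\omega'\ge0$ such that $\hat\omega'\ge0$ is supported in $\{|\xi|\le\rho\}$ and is positive on $\{|\xi|\le\rho/2\}$. (Take $\hat\omega'=\chi'*\chi'$ for a suitable radial $\chi'\ge0$.) Set
$$
 K=K_0+S,\qquad S=S_0+\diag(s_1,\dots,s_N)\,\hat\omega'(\xi).
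$$
If all $s_i$ are large, then $S=\Pi_\rho S\Pi_\rho\ge0$. So $K\ge k$ on the range of $\Pi_\rho$, and $K=K_0$ on its complement. Moreover, $K_{ij}=\int U_g\,d\mu_{ij}(g)$, where $\mu_{ij}\neq0$ is a positive finite measure on finitely many cosets of $\RR^2$ in $\RR^2\rtimes\Lambda$. Expanding the squares and using $K=K^*$, we find
\begin{equation}\label{eq.markov}
 \frac12\sum_{i,j}\int\|f_i-f_j\circ g^{-1}\|^2(\det g)^{-1/2}d\mu_{ij}(g)=\sum_iE_i\|f_i\|^2-(Kf,f),
\end{equation}
where $2E_i=\sum_j\big(\int(\det g)^{-1/2}d\mu_{ij}+\int(\det g)^{1/2}d\mu_{ji}\big)$. Increasing $s_i$ by $s$ increases $E_i$ by $s\int\omega'$ and does not change the other $E_j$. We may thus assume that all $E_i$ have the same value $E_*$.

Choose $\Xi$ larger than the radii of all the annuli, so that $K=\Pi_\Xi K\Pi_\Xi$, and let $\eta=1/(16\,\Xi^2)$. The operator $E_*-K+\eta|\xi|^2$ differs from $E_*-K$ by at most $1/16$ on the range of $\Pi_\Xi$, and it is $\ge E_*$ on the complement. Hence its spectrum has distance at least $3/8$ from the points $E_*-j-1/2$, $j=0,\dots,k-1$. On the region where $K=j$ it is the multiplier $E_*-j+\eta|\xi|^2$. So it has essential spectrum within $1/16$ of each $E_*-j$.

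Finally, on each coset, the integrand of \eqref{eq.markov} is bounded and Lipschitz in the translation variable, with constants $O(\|f\|_{H^1}^2)$. We can therefore replace the $\mu_{ij}$ by non-zero, finitely supported positive measures, changing the form by an arbitrarily small multiple of $\|f\|_{H^1}^2$. The resolvent then changes arbitrarily little in norm, so the spectral properties just found persist, with slightly worse constants. The atoms of the new measures are the edges of the graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gaps}]
Let first $n=4$, and fix the data of Lemma \ref{lemma.graph}. Below, $\varepsilon>0$ is small and constants do not depend on it.

{\em The manifold.} For each vertex, let $B_i$ be a sphere with one hole for each end of an edge at $i$. Give it a fixed metric that is a product near the boundary circles, which have length one. Join these pieces by flat cylinders $C_e=[0,T_e]\times\RR/\ZZ$, $T_e$ to be chosen. We obtain a closed connected surface $(B,g_B)$, with area element $dA$. Glue $C_e\times\RR^2$ to $B_{i(e)}\times\RR^2$ by the identity of $\RR^2$, and to $B_{j(e)}\times\RR^2$ by $z\mapsto g_e^{-1}z$. This gives a flat affine bundle $M_0\to B$, to which Lemma \ref{lemma.flat} applies. The group $G=\RR^2\rtimes\Lambda'$ is closed in the orientation preserving affine group, and $S^1$ is the quotient of the latter by a solvable subgroup. Hence $G$ acts amenably on $S^1$, and $\GR_{\pa M}$ is amenable \cite{AR}.

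{\em The metric.} Let $h$ be the fiberwise Euclidean metric that equals $\eta^{-1}|dz|^2$ over each $B_i$ and $h_e(s/T_e)$ over $C_e$. Here $h_e$ is a fixed smooth path of inner products, constant near its ends and matching the gluing. Put $w=\eta\sqrt{\det h}$, so that $w=1$ on $B_i$ and $C^{-1}\le w\le C$. Choose $T_e$, of order $\varepsilon^{-1}$, such that $\varepsilon c_e\int_0^{T_e}w^{-1}ds=1$. Fix $0\le\rho_i\in\CIc(\operatorname{int}B_i)$ with $\int\rho_i\,dA=1$, and let $\rho=\sum\rho_i+\varepsilon^3$. We give $M_0$ the metric $\varepsilon\rho\,g_B+h$, which comes from a metric on $A$.

We regard a function on $M_0$ locally as a function on $B$ with values in $L^2(\RR^2)$, whose norm we write $|\cdot|$. After multiplication by $\eta/\varepsilon$, the $L^2$-norm and the Dirichlet form of $M_0$ are
$$
 \|u\|^2=\int_B\rho w|u|^2dA,\qquad
 \mathcal E(u)=\varepsilon^{-1}\int_Bw|d_Bu|^2dA+\int_B\rho w|d_zu|_h^2\,dA.
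$$
Let $\|u\|_1^2=\mathcal E(u)+\|u\|^2$ and $\|f\|_1^2=q(f)+\|f\|^2$.

{\em Comparison with $L$.} Define $Jf=f_i$ on $B_i$, and
$$
 Jf=f_{i(e)}+\varepsilon c_e\Big(\int_0^sw^{-1}\Big)\big(f_{j(e)}\circ g_e^{-1}-f_{i(e)}\big)\quad\text{on }C_e.
$$
Define also $(J'u)_i=\int\rho_iu\,dA$. The maps $J$ and $J'$ are uniformly bounded, both for $\|\cdot\|$ and for $\|\cdot\|_1$, and $\|Jf\|\ge\|f\|$. We claim that
\begin{gather}
 |\mathcal E(Jf,u)-q(f,J'u)|+|(Jf,u)-(f,J'u)|\le C\sqrt\varepsilon\,\|f\|_1\|u\|_1,\label{eq.c1}\\
 \|u\|^2\le\|J'u\|^2+C\varepsilon\|u\|_1^2.\label{eq.c2}
\end{gather}
Indeed, the Poincar\'e and trace inequalities on the fixed surface $B_i$ give
\begin{equation}\label{eq.poinc}
 \int_{B_i}|u-(J'u)_i|^2+\int_{\pa B_i}|u-(J'u)_i|^2\le C\varepsilon\,\mathcal E(u).
\end{equation}
Let $\bar u_e(s)$ be the mean of $u$ over $\{s\}\times\RR/\ZZ\subset C_e$. The horizontal part of $\mathcal E(Jf,u)$ is exactly
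$$
 \sum_ec_e\big(f_{j(e)}\circ g_e^{-1}-f_{i(e)},\ \bar u_e(T_e)-\bar u_e(0)\big).
$$
By \eqref{eq.poinc}, it differs from the first sum in $q(f,J'u)$ by $O(\sqrt\varepsilon)\|f\|_1\|u\|_1$. In the vertical part and in $(Jf,u)$, the terms with weights $\rho_i$ give exactly the second sum in $q(f,J'u)$ and $(f,J'u)$. Since $B$ has area $O(\varepsilon^{-1})$, the terms with weight $\varepsilon^3$ are $O(\varepsilon)\|f\|_1\|u\|_1$, by the Cauchy--Schwarz inequality. This proves \eqref{eq.c1}.

Next, \eqref{eq.poinc} also gives
$$
 \int_{C_e}|u|^2\le2T_e\int_{s=0}|u|^2+2T_e^2\int_{C_e}|\pa_su|^2\le C\varepsilon^{-1}\|u\|_1^2.
$$
We get \eqref{eq.c2} by inserting this and \eqref{eq.poinc} into the identity
$$
 \|u\|^2=\|J'u\|^2+\sum_i\int\rho_i|u-(J'u)_i|^2+\varepsilon^3\int w|u|^2.
$$

{\em Conclusion.} Let $E$ range over a fixed bounded interval. Suppose that $E\in\sigma(\Delta_0)$, with a normalized Weyl sequence $u_\nu$. For small $\varepsilon$ and large $\nu$, \eqref{eq.c1} and \eqref{eq.c2} give
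$$
 \|J'u_\nu\|\ge1/2,\qquad\|(L-E)(L+1)^{-1/2}J'u_\nu\|\le C\sqrt\varepsilon.
$$
So $\dist(E,\sigma(L))\le C\sqrt\varepsilon$. Conversely, suppose that $E\in\ess(L)$, with a normalized, weakly null Weyl sequence $f_\nu$. Then $Jf_\nu$ is weakly null, $\|Jf_\nu\|\ge1$, and \eqref{eq.c1} gives
$$
 \limsup_\nu\|(\Delta_0-E)(\Delta_0+1)^{-1/2}Jf_\nu\|\le C\sqrt\varepsilon.
$$
So $\dist(E,\ess(\Delta_0))\le C\sqrt\varepsilon$. For small $\varepsilon$, Lemma \ref{lemma.graph} now shows that $\ess(\Delta_0)$ has at least $k$ components.

For $n>4$, take the product with the pair groupoid of a round sphere $S^{n-4}$. If the sphere is small enough, this does not change the spectrum in the bounded interval under consideration.
\end{proof}

The same groupoids show that amenability cannot be omitted from Proposition \ref{prop.known} or from the formula for $m_0$. The following example is a version of Roe's warped cones \cite{Roe}.

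\begin{example}\label{ex.ghost}
Let $B$ be a closed surface of genus two, and map $\pi_1(B)$ onto a free subgroup $\Lambda'\subset SU(2)$ of rank two. Lemma \ref{lemma.flat} applies to the associated flat bundle with fiber $\CC^2$. For the local product metric, every boundary fiber is $\hat B\times\RR^4$, where $\hat B$ is the $\Lambda'$-covering of $B$. As $\Lambda'$ is not amenable, Brooks' theorem \cite{Brooks} gives $m_0>0$. On the other hand, the functions of $|z|$ alone show that $\ess(\Delta_0)=[0,\infty)$. Thus $\Delta_0$ is elliptic and all the operators $\Delta_{0,x}$, $x\in\pa M$, are uniformly invertible, but $\Delta_0$ is not Fredholm.
\end{example}

\end{document}
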